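# Exact distribution of level curvatures along a line of localization-delocalization critical points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the distribution $P(K)$ of level curvatures for real symmetric band matrices with critical $1/r$ hopping, under a generic perturbation that breaks time-reversal invariance. The result is exact in the thermodynamic limit, for all $K$ and at every coupling. It has a $|K|^{-3}$ tail with an explicit amplitude. As the coupling varies, its normalized peak takes every height above the random-matrix value, including the height measured at the $3d$ Anderson transition. Nevertheless $P(K)$ is always analytic at $K=0$. We find an elementary formula for the unitary class, and we prove analyticity for a twist of the boundary conditions as well. The conjecture that critical eigenstates always produce a branch point at $K=0$ therefore fails for long-range hopping.

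PACS numbers: 71.30.+h, 72.15.Rn, 05.45.Mt

---

At a localization-delocalization transition the energy levels obey statistics that are independent of the sample size and differ from those of both phases [1]. Close levels repel, as in a metal, but the number variance grows linearly, with a slope $0<\chi<1$. The wave functions are multifractal [2]. These features are shared by the $3d$ Anderson model and by power-law random banded matrices (PRBM), whose hopping amplitudes decay as $1/r$ [3,4]. The latter form a line of critical points running from weak to strong multifractality.

The response of a level $E_n$ to a parameter $\varphi$ that breaks time-reversal invariance is measured by its curvature [5],

$$K_n=\frac1\Delta\,\frac{\partial^2E_n}{\partial\varphi^2}\Big|_{\varphi=0},\tag{1}$$

where $\Delta$ is the mean level spacing. We write $P(K)$ for its distribution, and $\mathcal P(k)$ for that of $k=|K|/\langle|K|\rangle$. Random-matrix theory (RMT) gives $\mathcal P(k)=(1+k^2)^{-3/2}$, as conjectured by Zakrzewski and Delande [6] and derived in Refs. [7,8]. Uncorrelated levels give a Cauchy law [5].

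For the critical $3d$ Anderson model with twisted boundary conditions, Canali, Basu, Stephan and Kravtsov [9] found numerically a cubic tail and a peak higher than in RMT. They described the data by

$$\mathcal P(k)\propto(1+k^\mu)^{-3/\mu},\tag{2}$$

where $\mu\approx1.58$ was fixed by the peak height, $\mathcal P(0)\approx1.19$. They attributed the branch point at $k=0$ to multifractality. Kravtsov and Yurkevich [10] then obtained a branch point for $2d$ metals in an instanton approximation, and Refs. [10,11] proposed that it is generic for all critical eigenstates. The regular correction to RMT is known at large conductance [11]. There are also numerical results for a critical quasiperiodic ring [12] and an exact solution for two uncoupled chaotic systems [13]. To our knowledge, the full distribution has not been derived at any critical point.

In this paper we derive it for a family of critical band matrices with the orthogonal symmetry of Ref. [9], without a small parameter. The result is Eq. (22). We will show that it has a cubic tail and can have a peak of any height above the RMT value, but never has a branch point at $K=0$. We will then solve the unitary class and, finally, prove analyticity for PRBM with twisted boundary conditions. The multifractality of $1/r$ band matrices is taken from Refs. [3,4,14] and enters only the interpretation. We do not determine $P(K)$ for the short-range $3d$ model.

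We use a real variant of the ensemble of Moshe, Neuberger and Shapiro [15]. Let $H$ and $H'$ be real symmetric $N\times N$ matrices, with $N$ even, and let $V$ be unitary. Their weight, relative to the flat and Haar measures, is

$$\exp\Big\{-\eta^2\,{\rm Tr}(H^2+H'^2)-\frac1{2T}{\rm Tr}(H-VH'V^\dagger)^2\Big\}.\tag{3}$$

The Hamiltonian is $H$ and the coupling is $T\in(0,\infty)$. The thermodynamic limit is $\eta\to0$, with $N\sim1/\eta$.

To see the band structure, write $V=O_1\,{\rm diag}(e^{i\theta_j/2})\,O_2$ and absorb the orthogonal matrices $O_{1,2}$ into $H$ and $H'$. The angles have the measure $\prod_{j<l}|\sin(\theta_{jl}/2)|$, where $\theta_{jl}=\theta_j-\theta_l$. Now integrate over $H'$. At fixed angles the elements of $H$ become independent centered Gaussians with

$$\langle H_{jl}^2\rangle=\frac{(1+\delta_{jl})\,\kappa T/2}{\kappa^2-1+\sin^2(\theta_{jl}/2)},\qquad \kappa=1+2\eta^2T.\tag{4}$$

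This is the periodic critical PRBM profile [4], with sites at the points $\theta_j$ of a ring. The sites have the weight $\prod_{j<l}[1+(\kappa^2-1)/\sin^2(\theta_{jl}/2)]^{-1/2}$, so they repel on the scale $\eta\sqrt T$.

The perturbation is the usual one of RMT, $H(\varphi)=H+i\varphi A$. Here $A$ is real, antisymmetric and independent of $H$, with independent Gaussian elements of variance $1/2$. A flat profile is natural for $1/r$ hopping, because the current operator multiplies each amplitude by the length of the hop. We will choose units with $\Delta=1$. Since the law of $A$ is orthogonally invariant, second-order perturbation theory gives

$$K_n=\sum_{m\ne n}\frac{\gamma_m^2}{E_n-E_m},\tag{5}$$

where the $\gamma_m$ are standard Gaussians, independent of each other and of the levels. We sample the levels with $|E_n|\le1$ and let $\eta\to0$.

The level statistics follow from the method of Pandey and Mehta [16]. Let $x_j$ and $y_j$ be the ordered eigenvalues of $H$ and $H'$. The Harish-Chandra–Itzykson–Zuber integral over $V$ is proportional to $\det[e^{-(x_j-y_l)^2/2T}]$ divided by the two Vandermonde determinants [17]. These cancel the Jacobians of $H$ and $H'$. We let $N$ fluctuate with a fugacity $z$, so that the weight is

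$$z^N\det[G(x_j,y_l)],\qquad G=vCv,\quad v(x)=e^{-\eta^2x^2},\quad C=e^{T\partial_x^2/2}.\tag{6}$$

Put $\epsilon(x,y)={\rm sgn}(x-y)$. Integrating over the $y_l$ by de Bruijn's formula [17] gives, for unordered levels, the weight

$$\frac{z^N}{N!}\,{\rm Pf}[(G\epsilon G)(x_j,x_l)]\;{\rm Pf}[\epsilon(x_j,x_l)].$$

With $\prod_jf(x_j)$ inserted, the sum of these weights is a Fredholm Pfaffian [18]. Its square is $\det(1+\mathsf Lf)$, where $\mathsf L$ is the off-diagonal $2\times2$ kernel with $\mathsf L_{12}=zG\epsilon G$ and $\mathsf L_{21}=z\epsilon$. Hence, for $f=1+g$ with $g$ bounded and of compact support,

$$\Big\langle\prod_jf(x_j)\Big\rangle^2=e^{\int{\rm tr}\,M(x,x)\,g(x)\,dx}\;{\det}_2(1+Mg).\tag{7}$$

Here $\det_2$ is the regularized determinant, which is continuous in the Hilbert–Schmidt norm, and

$$M=\frac{\mathsf L}{1+\mathsf L}=\frac z2\begin{pmatrix}G(R_+-R_-)&G(R_++R_-)G\\ R_++R_-&(R_+-R_-)G\end{pmatrix}.\tag{8}$$

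The operators $R_\pm=\epsilon(1\pm zG\epsilon)^{-1}=(\tfrac12\partial_x\pm zG)^{-1}$ exist because $G\epsilon$ has imaginary eigenvalues.

For $\eta\to0$ we may replace $G$ by $C$, as shown below. The kernel is then translation invariant. We use the convention $\hat u(p)=\int u(x)e^{-ipx}dx$. After conjugation by the constant matrix ${\rm diag}(1,2iz)$,

$$\hat M(p)=\begin{pmatrix}n&pn\\-h/p&n\end{pmatrix},\qquad n(p)=\frac1{1+p^2e^{Tp^2}/4z^2},\quad h=1-n.\tag{9}$$

We fix $z(T)$ by $\int_0^\infty n\,dp=\pi$, which makes $\Delta=1$.

The compressibility following from Eq. (9) is $\chi=(2/\pi)\int_0^\infty nh\,dp$. It behaves as $1/\pi^2T$ for large $T$ and as $1-4\sqrt{T/\pi}$ for small $T$. Matching the $1/r^2$ tail of Eq. (4) to a PRBM with bandwidth $B$ and density of states $\nu$ gives $T=2\pi^2\nu^2B^2$. The two limits then become $1/2\pi B$ and $1-4B$, the known PRBM values [2,4].

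Two points in the limit $\eta\to0$ need proof. The first is the convergence of $M$. Fix $|y|\le2/\eta$ and let $u=R_+(\cdot,y)$, so that

$$\tfrac12u'+zGu=\delta(x-y),\qquad u(\infty)=-u(-\infty).$$

Let $\bar u$ be the mean of the two one-sided values at $y$, and put $Q=(u,Gu)=\|C^{1/2}vu\|^2$. Multiplying the equation by $u$ and integrating gives $zQ=\bar u$. Since $0\le G\le1$, the regular part of $u'$ has norm at most $2z\sqrt Q$. Hence

$$|u(x)-\bar u|\le1+2z\sqrt{Q\,|x-y|}.\tag{10}$$

The average $(Cvu)(y)$ is $O(\sqrt Q)$, and $(Cv)(y)$ is bounded below. Equation (10) therefore gives $zQ=\bar u=O(1+\sqrt Q)$, so $Q$ is bounded uniformly in $\eta$ and $y$. By Eq. (10) again, the regular part of $(vu)'$ has bounded norm. This bounds $(1-C)vu$, and hence $\|vu\|$.

Any subsequential limit of $u$ at fixed $y$ is thus a square-integrable solution of the equation with $C$ in place of $G$. That solution is unique. The same argument applies to $R_-$, and to the source $G(\cdot,y)$, for which $zQ=|(Gu)(y)|=O(\sqrt Q)$ directly. So $M$ converges pointwise. On $|x|,|y|\le2/\eta$ it is uniformly bounded, and so are the $L^2$ norms of its columns.

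The second point is that distant levels contribute negligibly to Eq. (5). By the Karlin–McGregor formula [19], $\det[C(x_j,y_l)]$ is the Dirichlet heat kernel of the convex region $x_1<\dots<x_N$. It is therefore at most $\prod_jC(x_j,y_j)$, and it is log-concave [20]. The first property bounds the logarithm of the partition function by $z\sqrt\pi/\eta$. Convexity in $\ln z$ then gives $\langle N\rangle=O(1/\eta)$.

Select the terms of Eq. (5) with $|E_m-E_n|\gtrsim\Lambda$ by a smooth even cutoff $\omega$. Replace $\gamma_m^2$ by $1$ and $E_n$ by $0$. The variance of the first error and the size of the second are controlled by the sum of $E_m^{-2}$ over these levels, whose mean is $O(1/\Lambda+\eta)$.

There remains $F=\sum_m\omega(E_m)/E_m$, which has zero mean for each $N$ by symmetry. We split it smoothly at $|E|\sim1/\eta$. The bounds on $M$ give the inner part a variance $O(1/\Lambda)$. At fixed $N$ the ordered levels have the density $e^{-\eta^2\sum x_j^2}$ times a log-concave function. The Brascamp–Lieb inequality [20], ${\rm var}\,F\le\langle|\nabla F|^2\rangle/2\eta^2$, then gives the outer part a variance $O(\eta^2\langle N\rangle)=O(\eta)$. Finally, the number of sampled levels has a bounded second moment. We may therefore evaluate Eq. (5) in the stationary process (9), with a symmetric cutoff that is removed at the end.

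We now compute $\tilde P(s)=\langle e^{isK}\rangle$. This function is even, so we take $s>0$. Averaging over the $\gamma_m$ gives

$$\tilde P(s)=\Big\langle\sum_j\delta(x_j)\prod_{m\ne j}f(x_m)\Big\rangle,\qquad f(x)=\Big(1+\frac{2is}x\Big)^{-1/2}.\tag{11}$$

This is the functional derivative of $\langle\prod f\rangle$ with respect to $f(0)$. Both $g=f-1$ and $\hat M$ are square integrable. So $Mg$ is a Hilbert–Schmidt operator, and the cutoff can be removed in that norm.

The key observation is that $g$ is analytic and $O(1/(1+|x|))$ in the upper half-plane. Thus $\hat g(p)=0$ for $p<0$, and the kernel $\hat M(p)\hat g(p-p')$ of $Mg$ is triangular. Such a Volterra operator has no nonzero eigenvalue. Consequently $1+Mg$ is invertible and ${\det}_2(1+Mg)=1$. Closing the contour gives $-\pi s$ for the symmetric integral of $g$, so $\langle\prod f\rangle=e^{-\pi s}$. This factor is an instance of the general Cauchy law of Ref. [21].

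Differentiating Eq. (7) multiplies this factor by $\frac12{\rm tr}[(1+Mg)^{-1}M](0,0)$. The two diagonal elements are equal, because $M(x,y)$ is the adjugate of $M(y,x)$ and the resolvent inherits this property. Therefore

$$\tilde P(s)=e^{-\pi s}\psi(0),\tag{12}$$

where $(\psi,\phi)^T$ is the first column of $[(1+Mg)^{-1}M](x,0)$.

This column satisfies $(\hat\psi,\hat\phi)^T=\hat M\,(Y_1,Y_2)^T$, with the bounded functions $Y_1=1-\widehat{g\psi}$ and $Y_2=-\widehat{g\phi}$. Put $Y=Y_1+pY_2$ and $w=f\phi$. The two rows of Eq. (9) give

$$\hat\psi=nY,\qquad \hat w=-hY/p.\tag{13}$$

They also give $p\hat\phi=nY-Y_1$, that is,

$$-i\phi'=f\psi-\delta(x).\tag{14}$$

The square root in $f$ can now be eliminated. For $x\ne0$ we have $i\psi=f^{-1}(w/f)'=f^{-2}w'+\frac12(f^{-2})'w$, or

$$ix^2\psi=x(x+2is)\,w'-is\,w.$$

Since $f(0)=0$, the function $w$ is absolutely continuous across the origin, and this identity holds on the whole line. By Eq. (13) and $n+h=1$, its Fourier transform is

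$$Y''+2s\,(hY)'+\frac{sh}p\,Y=0.\tag{15}$$

The coefficients are smooth, because $h\propto p^2$ near $p=0$.

The boundary condition comes from the delta function in Eq. (14). Near the origin $f\simeq(-ix/2s)^{1/2}$ and

$$\phi=-\tfrac i2\,{\rm sgn}\,x+{\rm const}+O(|x|^{3/2}).$$

The constant contributes to $w$ a multiple of $f$, which has no Fourier components with $p<0$. The jump contributes $-\frac12(ix/2s)^{1/2}$. When these two terms are smoothly localized and subtracted, the rest of $w$ has a square-integrable derivative. The transform of $(ix)^{1/2}$ is $-\sqrt\pi\,|p|^{-3/2}$ for $p<0$. Hence

$$Y(p)\simeq\sqrt{\frac{\pi}{8s|p|}},\qquad p\to-\infty,\tag{16}$$

up to a square-integrable error. In this limit the solutions of Eq. (15) either behave as $|p|^{-1/2}$ or grow exponentially. Equation (16) thus fixes $Y$ uniquely.

To construct $Y$, define $\xi(p)=\int_0^ph(q)\,dq$, which approaches $p-\pi$ for large $p$. Let $a(p)$ and $b(p)$ solve

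$$a'=-\frac{sh}p\,b,\qquad b'=-shp\,a,\tag{17}$$

with the Bessel asymptotes $a\simeq sK_0(sp)$ and $b\simeq spK_1(sp)$ as $p\to+\infty$. These asymptotes solve Eq. (17) with $h=1$. Since $n$ has a Gaussian tail, variation of constants shows that each solution with $h=1$ is approached, faster than any exponential, by exactly one solution of Eq. (17). The coefficients are odd in $p$, so $a$ and $b$ are even.

Now put $Y=e^{s(\pi-\xi)}(b+pa)$. Then $Y'+2shY=e^{s(\pi-\xi)}a$, and one more derivative gives Eq. (15). For $p\to-\infty$ this function approaches $s|p|\,e^{s|p|}[K_1(s|p|)-K_0(s|p|)]$, which satisfies Eq. (16). Inserting $\psi(0)=\int nY\,dp/2\pi$ in Eq. (12), we obtain

$$\tilde P(s)=\frac1\pi\int_0^\infty n\,\big[\,b\cosh s\xi-p\,a\sinh s\xi\,\big]\,dp.\tag{18}$$

Let us first check the metallic end of the line, $T\to\infty$. There $n$ is a step at $p=\pi$. For $p<\pi$ we have $\xi=0$ and $b=\pi sK_1(\pi s)$. Thus $\tilde P=\pi sK_1(\pi s)$ and $P(K)=\frac12\pi^2(\pi^2+K^2)^{-3/2}$, which is the RMT law.

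At the opposite end, $T\to0$, the kernel $\hat M$ converges in $L^2$ to the one with $n=4h/p^2$. Equation (13) then gives $i\psi'=4f\phi$. The decaying solution of this equation and Eq. (14) is

$$\psi=\exp\Big(-2\,{\rm sgn}\,x\int_0^xf\Big),\qquad\phi=-\tfrac i2\,\psi\;{\rm sgn}\,x.$$

So $\psi(0)=1$ and $\tilde P=e^{-\pi s}$, the Cauchy law of uncorrelated levels.

We turn to the critical points themselves, $0<T<\infty$, for which Eq. (17) can be solved by a convergent series. Define $U_\pm$ for $p>0$ by

$$b\pm pa=\sqrt{2\pi sp}\;e^{-s(\pi+\xi)}\,U_\pm .$$

Equation (17) becomes $U_+'=-U_-/2p$ and $U_-'=2shU_--U_+/2p$, with $U_+\to1$ and $U_-\to0$ at infinity. Equivalently,

$$U_+(p)=1+\int_p^\infty U_-\frac{dq}{2q},\qquad U_-(p)=\int_p^\infty e^{-2s[\xi(q)-\xi(p)]}\,U_+\frac{dq}{2q}.\tag{19}$$

Eliminating $U_-$ gives a Volterra equation whose kernel is $O(q^{-2})$ at large $q$, so the iteration converges. All its terms are positive. Equation (18) now reads

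$$\tilde P=\sqrt{\frac s{2\pi}}\;e^{-\pi s}\int_0^\infty n\sqrt p\,\big(e^{-2s\xi}U_++U_-\big)\,dp.$$

For an ordered chain $0<p_0<p_1<\dots<p_r$, define

$$dm_r=n(p_0)\sqrt{p_0}\;dp_0\prod_{j=1}^r\frac{dp_j}{2p_j},\qquad \Gamma_r=\pi+2\sum_{j=0}^r(-1)^{r-j}\xi(p_j).\tag{20}$$

Iterating Eq. (19), we get the chains with even $r$ from $U_+$ and those with odd $r$ from $U_-$:

$$\tilde P(s)=\sqrt{\frac{|s|}{2\pi}}\;\sum_{r=0}^\infty\int e^{-|s|\Gamma_r}\,dm_r.\tag{21}$$

Fourier inversion gives our main result,

$$\boxed{\;P(K)=\frac1{2\sqrt2\,\pi}\;{\rm Re}\sum_{r=0}^\infty\int\frac{dm_r}{(\Gamma_r+iK)^{3/2}}\;}\tag{22}$$

Because $\xi$ is positive and increasing, $\Gamma_r\ge\pi$. Equation (21) and $\tilde P(1)\le1$ then give

$$0<\tilde P(s)\le\sqrt s\,e^{-\pi(s-1)},\qquad s\ge1,\tag{23}$$

for every $T$. In particular $\tilde P$ is integrable, so $\sum_r\int\Gamma_r^{-3/2}dm_r$ is finite and Eq. (22) converges absolutely. Positivity of $\tilde P$ puts the maximum of $P(K)$ at $K=0$. The exponential bound shows that *$P(K)$ is analytic in the strip $|{\rm Im}\,K|<\pi$ at every critical point of the line*. A term $|K|^\mu$ is excluded for every non-integer $\mu$, however large.

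The tail is set by the singularity of $\tilde P$ at $s=0$. The Bessel asymptotes equal $(-sI_0(sp),\,spI_1(sp))\ln s$ plus functions that are entire in $s$. The Gaussian decay of $n$ carries this structure over to $(a,b)$ and to Eq. (18). The symmetry $(s,a,b)\to(-s,-a,b)$ of Eq. (17) then gives

$$\tilde P(s)=F_1(s^2)+F_2(s^2)\,s^2\ln|s|,$$

with $F_1$ and $F_2$ entire.

To lowest order, the coefficient of $\ln s$ is $-s$ in $a$, and $s^2[p^2/2+\int_p^\infty qn\,dq]$ in $b$. We insert these in Eq. (18) and use $\xi=p-\int_0^pn\,dq$. The two double integrals cancel, leaving $F_2(0)=(3/2\pi)\int_0^\infty p^2n\,dp$. By Eq. (21), $\tilde P$ is smooth for $s\neq0$ and its derivatives decay exponentially. Therefore

$$P(K)=\frac3{2\pi|K|^3}\int_0^\infty p^2n(p)\,dp+O(|K|^{-5}).\tag{24}$$

Only odd powers of $1/|K|$ occur in the expansion. Equation (2) would require a term $|K|^{-3-\mu}$, so it fails here at large $K$ too.

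The amplitude in Eq. (24) can be checked by the two-level argument of Ref. [22]. Equation (9) gives a pair correlation function $(|x|/2\pi)\int_0^\infty p^2n\,dp$ at small distance $x$. Keeping the nearest level in Eq. (5) and using $\langle\gamma^4\rangle=3$ reproduces Eq. (24).

The height of the normalized peak is

$$\mathcal P(0)=2P(0)\langle|K|\rangle=\frac4{\pi^2}\int_0^\infty\tilde P\,ds\int_0^\infty\frac{1-\tilde P}{s^2}\,ds.\tag{25}$$

It is continuous for $0<T\le\infty$, by Eq. (23) and the locally uniform estimate $1-\tilde P=O(s^2|\ln s|)$ at small $s$. It equals $1$ at $T=\infty$. For $T\to0$ it diverges, by Fatou's lemma and $\tilde P\to e^{-\pi s}$. Thus $\mathcal P(0)$ takes every value above $1$. In particular, one of these critical points has both a cubic tail and the height $1.19$ that fixed $\mu$ in Ref. [9], while being analytic at $k=0$.

For weak multifractality we can also expand Eq. (18) perturbatively. Here $n$ is a Fermi step of width $\tau=1/2\pi T\simeq\pi\chi/2$. Take $\xi$ as the variable and put $\lambda=\pi+\xi-p\simeq-\tau\ln(1-e^{-\xi/\tau})$. Integration by parts gives

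$$\tilde P=b(0)+\frac1{\pi s}\int_0^\infty\lambda\;\partial_\xi^2(b\sinh s\xi)\,d\xi .$$

We count $\xi$ and $\lambda$ as $O(\tau)$ and expand about $a_0=sK_0(\pi s)$ and $b_0=\pi sK_1(\pi s)$. Through order $\tau^3$, every correction is proportional to $sa_0$ or to $s^2b_0$. The former only rescale $K$, since $s\partial_sb_0=-\pi^2sa_0$.

Let $J=\int\xi\lambda\,d\xi\simeq\zeta(3)\tau^3$. Treating $\lambda$ as a perturbation in Eq. (17) gives $b(0)=b_0-sa_0\int\lambda\,d\xi+2Js^2b_0/\pi$. The integral adds $4Js^2b_0/\pi$ and further multiples of $sa_0$. After rescaling, the leading correction is

$$\delta\mathcal P(k)=\frac34\,\zeta(3)\,\chi^3\;\frac{2-11k^2+2k^4}{(1+k^2)^{7/2}}.\tag{26}$$

This is the shape found for diffusive metals in Ref. [11], with the sign that raises the peak.

In the unitary class the same method gives an elementary answer. Consider any stationary determinantal process whose kernel has the Fourier transform $n(p)$, with $0\le n\le1$ and $\int_{-\infty}^\infty n\,dp=2\pi$. A Fermi function $n$ describes the critical ensemble of Refs. [14,15]. Under a suitably normalized Gaussian unitary perturbation, the $\gamma_m^2$ become exponential variables of mean one. Then $f=x/(x+is)$, and $\hat g(p)=-2\pi se^{-sp}$ for $p>0$.

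The Volterra argument again gives Eq. (12) with $\hat\psi=nY$, where now

$$Y(p)=1+s\int_{-\infty}^pe^{-s(p-q)}n(q)Y(q)\,dq.$$

Differentiating, we find $(Y-1)'=-sh(Y-1)+sn$. Solving this equation gives $\tilde P=e^{-\pi s}+\pi s\,\overline{e^{-s\Gamma}}$, and hence

$$P(K)=\frac1{\pi^2+K^2}+\overline{\left[\frac{\Gamma^2-K^2}{(\Gamma^2+K^2)^2}\right]},\qquad\Gamma=\pi+|\xi(p)-\xi(q)|.\tag{27}$$

The bar averages over independent $p$ and $q$, each with density $n/2\pi$. A sharp step gives $\Gamma=\pi$ and the unitary RMT law. Equation (27) is always analytic at $K=0$.

Put $t=\overline{\ln(\Gamma/\pi)}$. Frullani's integral gives $\langle|K|\rangle=2(1+t)$, and Jensen's inequality gives $\pi^2P(0)\ge1+e^{-2t}$. Therefore

$$\frac{\mathcal P(0)}{\mathcal P_{\rm RMT}(0)}\ge\frac{1+t}{1+\tanh t}>1\qquad(t>0).\tag{28}$$

In this class the peak is enhanced at every coupling.

So far the perturbation has been independent of $H$. One may ask whether a twist of the boundary conditions, which is correlated with $H$, restores the branch point. Consider a critical PRBM on a regular chain whose disorder has period $L$. With twist $\varphi$ the Hamiltonian is

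$$H(\varphi)=\sum_{|m|\le m_0}t^{(m)}e^{im\varphi},\qquad t^{(-m)}=t^{(m)T},\tag{29}$$

for any fixed $m_0\ge1$. Apart from this constraint, the $t^{(m)}_{jl}$ are independent real Gaussians of variance $[1+(r/B)^2]^{-1}$, where $r=|l+mL-j|$.

For $|m|\le1$ all these variances exceed $10\sigma^2\equiv[1+(2L/B)^2]^{-1}$. Let $W$ be a Gaussian orthogonal matrix with $\langle W_{jl}^2\rangle=(1+\delta_{jl})\sigma^2$. The covariance matrix of the pair $(-2W,W)$ has norm at most $10\sigma^2$, so it can be subtracted from that of $(t^{(0)},t^{(1)})$. We may therefore write

$$t^{(0)}=\tilde t^{(0)}-2W,\qquad t^{(\pm1)}=\tilde t^{(\pm1)}+W,$$

with $W$ independent of the Gaussian family $\tilde t$.

The matrix $W$ enters Eq. (29) only through $2(\cos\varphi-1)W$. It changes neither $H(0)$ nor $\partial_\varphi H(0)$. It adds $-2(\Psi_n,W\Psi_n)/\Delta$ to the curvature of the state $\Psi_n$. This term is Gaussian with variance $8\sigma^2/\Delta^2$, whatever the structure of $\Psi_n$, and it is independent of the rest of $K_n$. Hence

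$$|\tilde P(s)|\le\exp(-4\sigma^2s^2/\Delta^2).\tag{30}$$

Both $\sigma$ and $\Delta$ scale as $1/L$, so the bound is uniform in $L$. The distribution $P(K)$, and any limit of it as $L\to\infty$, is an entire function. The proof is the same for critical $1/r^d$ hopping in $d$ dimensions.

In conclusion, Eq. (22) gives the complete, size-independent curvature distribution along a line of critical points with orthogonal symmetry, and Eq. (27) gives its unitary counterpart. Critical level correlations alone can produce the cubic tail and the raised peak seen in Ref. [9], but they produce no branch point. With critical long-range hopping the twist (29) produces none either. Our results do not exclude a branch point in the short-range $3d$ model. They show that, if one is present, it needs an explanation beyond multifractality itself.

---

[1] B. I. Shklovskii, B. Shapiro, B. R. Sears, P. Lambrianides and H. B. Shore, Phys. Rev. B **47**, 11487 (1993).

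[2] F. Evers and A. D. Mirlin, Rev. Mod. Phys. **80**, 1355 (2008).

[3] A. D. Mirlin, Y. V. Fyodorov, F.-M. Dittes, J. Quezada and T. H. Seligman, Phys. Rev. E **54**, 3221 (1996).

[4] A. D. Mirlin and F. Evers, Phys. Rev. B **62**, 7920 (2000).

[5] J. T. Edwards and D. J. Thouless, J. Phys. C **5**, 807 (1972).

[6] J. Zakrzewski and D. Delande, Phys. Rev. E **47**, 1650 (1993).

[7] F. von Oppen, Phys. Rev. Lett. **73**, 798 (1994); Phys. Rev. E **51**, 2647 (1995).

[8] Y. V. Fyodorov and H.-J. Sommers, Phys. Rev. E **51**, R2719 (1995); Z. Phys. B **99**, 123 (1995).

[9] C. M. Canali, C. Basu, W. Stephan and V. E. Kravtsov, Phys. Rev. B **54**, 1431 (1996); cond-mat/9602018.

[10] V. E. Kravtsov and I. V. Yurkevich, Phys. Rev. Lett. **78**, 3354 (1997); cond-mat/9612036.

[11] C. Basu, C. M. Canali, V. E. Kravtsov and I. V. Yurkevich, Phys. Rev. B **57**, 14174 (1998); I. V. Yurkevich and V. E. Kravtsov, Phys. Rev. Lett. **78**, 701 (1997).

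[12] *On the critical level-curvature distribution*, cond-mat/0407566.

[13] G. Ergün and Y. V. Fyodorov, Phys. Rev. E **68**, 046124 (2003).

[14] V. E. Kravtsov and K. A. Muttalib, Phys. Rev. Lett. **79**, 1913 (1997).

[15] M. Moshe, H. Neuberger and B. Shapiro, Phys. Rev. Lett. **73**, 1497 (1994). For a different orthogonal version see A. M. García-García and J. J. M. Verbaarschot, Phys. Rev. E **67**, 046104 (2003).

[16] A. Pandey and M. L. Mehta, Commun. Math. Phys. **87**, 449 (1983). Related Pfaffians occur in matrix quantum mechanics on an interval: P. Betzios, U. Gürsoy and O. Papadoulaki, Nucl. Phys. B **928**, 356 (2018).

[17] M. L. Mehta, *Random Matrices*, 3rd ed. (Elsevier, Amsterdam, 2004).

[18] E. M. Rains, math/0006097; C. A. Tracy and H. Widom, J. Stat. Phys. **92**, 809 (1998); Ann. Inst. Fourier **55**, 2197 (2005).

[19] S. Karlin and J. McGregor, Pacific J. Math. **9**, 1141 (1959).

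[20] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).

[21] M. Aizenman and S. Warzel, Probab. Theory Relat. Fields **163**, 61 (2015).

[22] P. Gaspard, S. A. Rice, H. J. Mikeska and K. Nakamura, Phys. Rev. A **42**, 4015 (1990).
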